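\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\R{{\mathbb R}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\d{\partial}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\cS{\mathcal S}
\newcommand\cM{\mathcal M}
\newcommand\cF{\mathcal F}
\begin{document}

\title{The uniqueness threshold of the modified Schr\"odinger map is $H^{1/2}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the modified Schr\"odinger map has local solutions in $H^s(\R^2)$ for $s>1/3$, and that uniqueness holds if and only if $s\ge1/2$.
\end{abstract}

\section{Introduction}
The Dirichlet integral of maps $m:\R^2\to\mathbb S^2$ generates the Hamiltonian flow $\d_tm=m\times\Delta m$, whose solutions are called Schr\"odinger maps. They are usually studied through the components of $\nabla m$ in a moving frame. The Coulomb frame leads to the modified Schr\"odinger map of Nahmod, Stefanov and Uhlenbeck \cite{NSU}. This is the system
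\begin{equation}\label{msm}
i\d_tu+\Delta u+2iA\cdot\nabla u=\mathcal C(u),\qquad u=(u_1,u_2):[0,T]\times\R^2\to\mathbb C^2,
\end{equation}
where $A=A[u,u]$ and, with the Riesz transforms $\mathcal R_j$,
\begin{gather*}
A[u,v]=2\,G*\Im(u_1\bar v_2+v_1\bar u_2),\qquad G(x)=\frac{(x_2,-x_1)}{2\pi|x|^2},\\
\mathcal C(u)=(A_0+|A|^2)u+4i\bigl(\Im(u_2\bar u_1)u_2,\ \Im(u_1\bar u_2)u_1\bigr),\\
A_0=4\sum_{j,k}\mathcal R_j\mathcal R_k\Re(u_j\bar u_k)+2|u|^2.
\end{gather*}
The field $A$ is real and divergence free. Solutions are understood as distributions, with $A\cdot\nabla u=\nabla\cdot(Au)$. The scaling critical space is $L^2$.

\begin{remark}
Data which come from a map satisfy $(\d_1+iA_1)u_2=(\d_2+iA_2)u_1$; see \cite{NSVZ}. As in \cite{Kato,KK}, we study \eqref{msm} for arbitrary data. Our counterexample does not satisfy the constraint. It makes no assertion about maps, for which a small data theory is available at the critical regularity \cite{BIKT}.
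\end{remark}

The system \eqref{msm} was solved in $H^s$, $s>1$, in \cite{NSU}. Kato \cite{Kato} and Kenig and Nahmod \cite{KN} constructed solutions for $s>1/2$. Kato and Koch \cite{KK} proved uniqueness in $CH^s\cap L^2C^{s-1/2-\varepsilon}$ for $s>3/4$, by estimating differences in $H^{-1/2}$. To our knowledge these are the best published ranges. We lower both and determine the range of uniqueness exactly.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $1/3<s<1$ and $u_0\in H^s$. There are $T=T(\|u_0\|_{H^s})>0$ and a solution of \eqref{msm} with $u(0)=u_0$ and
\[u\in C([0,T];H^s)\cap L^2(0,T;C^\delta)\quad\text{for all }0<\delta<\min(s,3s-1).\]
\item[(ii)] Solutions in $L^\infty H^{1/2}\cap L^2C^\delta$, $\delta>0$, are determined by their data. If $s>1/2$, the same holds for all solutions in $L^\infty H^s$, and
$\|u(t)-v(t)\|_{H^{-1/2}}\le C\|u(0)-v(0)\|_{H^{-1/2}}$,
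where $C$ depends on $T$ and the $L^\infty H^s$ norms.
\item[(iii)] Let $0<s<1/2$. There are $T>0$, arbitrarily small $u_0\in H^s$, and solutions
\[u^\theta\in C([0,T];H^s)\cap L^2(0,T;C^s),\qquad 0<\theta\le1,\]
with $u^\theta(0)=u_0$, no two of which agree on an interval $[0,T']$, $T'>0$. Each of them is a limit of smooth solutions in $C([0,T];H^s)$.
\end{enumerate}
\end{theorem}

In particular the smooth flow has no continuous extension to $H^s$ for $s<1/2$. We do not know whether the exponent $1/3$ is optimal, or whether the condition $u\in L^2C^\delta$ can be dropped at $s=1/2$.

The main assertion is (iii), and the idea is as follows. A wave packet of frequency $N$ and amplitude $a$ feels the potential $2N\d_2\Delta^{-1}|a|^2$. The kernel is odd, and this makes a wide packet exponentially unstable once its mass is much larger than $1/N$. Such packets can be small in $H^s$ precisely when $s<1/2$. We take packets of frequencies $N_{k+1}=N_k^2$ and let packet $k+1$ run through packet $k$ at a time $t_{k+1}$, where $t_k\to0$. The instability of packet $k+1$ moves a little of its mass sideways. The collision turns this displacement into a phase of size about $N_k^{-3}$ on packet $k$, which amplifies it in turn. Thus a signal can arrive from infinite frequency without leaving a trace in the data.

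Lacunary data and cascades from infinite frequency were used for the Navier--Stokes equations by Coiculescu and Palasek \cite{CP} and by Cheskidov, Dai and Palasek \cite{CDP}, with a different mechanism. See \cite{SMCF} for a threshold in a quasilinear Schr\"odinger flow. Our use of approximate solutions of high order in an instability proof follows Grenier \cite{Gr}.

Parts (i) and (ii) rest on improved Strichartz estimates. These combine the subdivision of time from \cite{KT,Kato,KN} with an interaction functional in the spirit of Planchon and Vega \cite{PV}; see \cite{Do,TZ} for related bilinear estimates for Schr\"odinger maps. The $H^{-1/2}$ estimate is that of \cite{KK} with different norms. The endpoint is reached by Yudovich's argument \cite{Yu}, which Shimizu \cite{Sh} applied to maps.

Notation: We fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put $S_\lambda=\chi(|D|/\lambda)$, $P_1=S_1$, and $P_\lambda=S_\lambda-S_{\lambda/2}$ for dyadic $\lambda\ge2$. The $L^p$ norm in space is $\|\cdot\|_p$, and $\delta_0$ is the Dirac mass.

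\section{Preliminary results}
In Sections 2--4 we assume without loss of generality that $T\le1$, $1/3<s<1$ and $\delta\le1/2$. Besides the Hardy--Littlewood--Sobolev inequality we use
\[
\|G*\varrho\|_\infty^2\lesssim\|\varrho\|_1\|\varrho\|_\infty,\qquad
\|\mathcal R_j\mathcal R_k\varrho\|_\infty\lesssim\|\varrho\|_1+\|\varrho\|_{C^\delta}.
\]
For divergence free $A$, $m\in C_0^\infty$ and $|s|<1$ we have the commutator estimates (see \cite[Lemma 2.100]{BCD} for the second)
\begin{equation}\label{comm}
\begin{split}
\|[m(D/\lambda),A\cdot\nabla]f\|_2&\lesssim\|\nabla A\|_\infty\|f\|_2,\\
\|\lambda^s[P_\lambda,A\cdot\nabla]f\|_{\ell^2L^2}&\lesssim\|\nabla A\|_\infty\|f\|_{H^s}.
\end{split}
\end{equation}
Moser's inequalities give, for $|\alpha|\le n$,
\begin{equation}\label{moser}
\begin{split}
\|[\d^\alpha,A\cdot\nabla]f\|_2&\lesssim\|\nabla A\|_\infty\|f\|_{H^n}+\|\nabla A\|_{H^n}\|f\|_\infty,\\
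\|[\d^\alpha,W]f\|_2&\lesssim\|\nabla W\|_\infty\|f\|_{H^{n-1}}+\|\nabla W\|_{H^{n-1}}\|f\|_\infty.
\end{split}
\end{equation}
We shall also use the Strichartz estimates $\|e^{it\Delta}f\|_{L^pL^q}\lesssim\|f\|_2$ for $1/p+1/q=1/2$, $p>2$, and the Christ--Kiselev lemma \cite{CK}. The lemma says that an integral operator which is bounded from $L^2_t$ to $L^p_t$, $p>2$, with values in Banach spaces, stays bounded when its kernel is restricted to $t'<t$.

\begin{lemma}\label{energy}
Let $u\in L^\infty H^s\cap L^2C^\delta$ be a solution, $\beta(t)=1+\|u(t)\|_{C^\delta}^2$, and $F_\lambda=(i\d_t+\Delta+2iA\cdot\nabla)P_\lambda u$. Then $u\in CH^s$ and $\|u(t)\|_2$ is constant. With constants depending on $\|u(0)\|_2$, the numbers $c_\lambda=\lambda^s(\|P_\lambda u\|_{L^\infty L^2}+\|F_\lambda\|_{L^1L^2})$ satisfy
\[\|c_\lambda\|_{\ell^2}\lesssim\|u(0)\|_{H^s}\exp\Bigl(C\int_0^T\beta\,dt\Bigr).\]
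\end{lemma}
\begin{proof}
We have $\|\nabla A\|_\infty+\|A\|_\infty^2+\|A_0\|_\infty\lesssim\beta$ and $\|A\|_{\dot H^s}\lesssim\|u\|_2\|u\|_{H^s}$. The Leibniz rule in $L^\infty\cap\dot H^s$ gives $\|\mathcal C(u)\|_{H^s}\lesssim\beta\|u\|_{H^s}$. By \eqref{comm}, $\|\lambda^sF_\lambda\|_{\ell^2L^2}\lesssim\beta\|u\|_{H^s}$. Since $\frac d{dt}\|P_\lambda u\|_2\le\|F_\lambda\|_2$, the inequalities of Minkowski and Gronwall give the bound for $c_\lambda$, and with it the continuity. Finally
\begin{equation}\label{trunc}
(i\d_t+\Delta+2iA\cdot\nabla)S_\Lambda u=\mathcal C(u)-\sum_{\lambda>\Lambda}F_\lambda
\end{equation}
and $\Im(\mathcal C(u)\cdot\bar u)=0$. Letting $\Lambda\to\infty$ we obtain the conservation law.
\end{proof}

Similarly \eqref{moser} and $\|\nabla A\|_{H^{n-1}}\lesssim\||u|^2\|_{W^{n,1}}\lesssim\|u\|_2\|u\|_{H^n}$ give $\frac d{dt}\|u\|_{H^n}\lesssim\beta\|u\|_{H^n}$. Hence the unique smooth solution which the energy method provides for data in $H^\infty$ (cf.\ \cite{Kato}) persists as long as $\int\beta\,dt$ is finite.

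\section{The Strichartz estimates}
For a solution of $(i\d_t+\Delta+2iB\cdot\nabla)f=F$ we write $[f]=\|f\|_{L^\infty L^2}+\|F\|_{L^1L^2}$.

\begin{lemma}\label{smoothing}
Let $f$ and $g$ solve such equations, with real divergence free fields $B_f$, $B_g$ bounded by $\lambda/32$, where $\lambda\ge1$. Let $\hat f$ be supported in $\xi_1\ge\lambda/4$ and $\hat g$ in $|\xi|\le\lambda/32$. Then $W=(\lambda^{-1}+|x|)^{-1}*|g|^2$ satisfies
\[\int_0^T\!\!\int W|f|^2\,dx\,dt\lesssim\lambda^{-1}\log(2\lambda)\,[f]^2[g]^2.\]
\end{lemma}
\begin{proof}
Convolve $(\lambda^{-1}+|z|)^{-1/2}1_{|z|\le2\lambda}$ on $\R$ with a nonnegative mollifier at scale $1/\lambda$ whose frequencies are at most $\lambda/32$. The result $w$ satisfies $\|w\|_2^2\lesssim\log(2\lambda)$, and $w^2\gtrsim(\lambda^{-1}+|z|)^{-1}$ for $|z|\le\lambda$. Let $m$ be the primitive of $w^2$ which vanishes at $-\infty$, and $\Psi=w(x_1-y_1)f(x)g(y)$. The continuity equations give
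\begin{multline*}
\frac d{dt}\iint m(x_1-y_1)|f(x)|^2|g(y)|^2
=2\iint\Im\bar\Psi(\d_{x_1}-\d_{y_1})\Psi\\
+2\iint(B_f(x)-B_g(y))_1|\Psi|^2+e(t),
\end{multline*}
where $\int|e|\,dt\lesssim\|m\|_\infty[f]^2[g]^2$. The symbol of $-i(\d_{x_1}-\d_{y_1})$ is at least $\lambda/8$ on the support of $\hat\Psi$. So the two integrals on the right add up to at least $\lambda\|\Psi\|_2^2/8$. Integration in time bounds the contribution of $|x_1-y_1|\le\lambda$. On the remaining region the kernel of $W$ is at most $1/\lambda$.
\end{proof}

\begin{proposition}\label{strich}
Let $u$ be as in Lemma \ref{energy} and $J_\lambda=\lambda^{(2-4s)_+}\log^2(2\lambda)$. If $1/p+1/q=1/2$ and $p>2$, then, with a constant depending on the norms of $u$,
\begin{equation}\label{str}
\|P_\lambda u\|_{L^pL^q}\lesssim c_\lambda\lambda^{-s}J_\lambda^{1/p}.
\end{equation}
\end{proposition}
\begin{proof}
Put $g=S_{\lambda/64}u$, $A'=A-A[g,g]=A[u-g,u+g]$, and
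\[\tilde J_\lambda=\log^2(2\lambda)+\lambda\int_0^T\|A'\|_\infty\,dt.\]
We first prove \eqref{str} with $\tilde J_\lambda$. By Bernstein's inequality we may assume that $\lambda$ is large. Then $\|S_\lambda A\|_\infty\lesssim\lambda^{1/2}\|A\|_4$ is less than $\lambda/32$. We split $P_\lambda u$ smoothly into four pieces with frequencies in $\pm\xi_j\ge\lambda/3$, and consider the piece $f$ with $\xi_1\ge\lambda/3$. For the field $B=S_\lambda A$, \eqref{comm} gives $[g]\lesssim1$ and $[f]+\lambda^{-1}[\nabla f]\lesssim\Gamma:=c_\lambda\lambda^{-s}$. Hence
\[\iint W|\nabla f|^2\lesssim\lambda\log(2\lambda)\,\Gamma^2.\]
We cut $[0,T]$ into $O(\tilde J_\lambda)$ intervals $I$ with
\[\int_I\!\int W|\nabla f|^2\le\frac{\lambda\Gamma^2}{\log(2\lambda)},\qquad\lambda\int_I\|A'\|_\infty\,dt\le1.\]
On $I$ we have $(i\d_t+\Delta)f=-2iA[g,g]\cdot\nabla f+O_{L^1L^2}(\Gamma)$. The first term has frequencies in $\xi_1\ge\lambda/4$. Since $|g|^2$ has frequencies $O(\lambda)$, we also have $|A[g,g]|\lesssim W$. So this term equals $W^{1/2}H$ with $\|H\|_{L^2(I\times\R^2)}\lesssim(\lambda/\log(2\lambda))^{1/2}\Gamma$. We apply the dual of Lemma \ref{smoothing} for free waves, the Strichartz estimate and the Christ--Kiselev lemma, and obtain $\|f\|_{L^p(I;L^q)}\lesssim\Gamma$. Summation over $I$ gives the claim.

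It remains to bound $\tilde J_\lambda$. The part of $A'$ at frequencies above $2^{-10}\lambda$ is $O(\lambda^{-1}\|u\|_\infty^2)$. In the other part both factors have frequencies $\gtrsim\lambda$, and the kernel is $O((\lambda^{-1}+|x|)^{-1})$. Splitting the kernel at $|x|=1$ we get
\[\tilde J_\lambda\lesssim\log^2(2\lambda)+\lambda^{1-2s}+\lambda\log^{1/2}(2\lambda)\Bigl(\sum_{\mu\gtrsim\lambda}\|P_\mu u\|_{L^4L^4}\Bigr)^2.\]
Trivially $\tilde J_\lambda\lesssim\lambda$, so $Q=\sup_\lambda\tilde J_\lambda/(J_\lambda+\varepsilon\lambda)$ is finite for $\varepsilon>0$. By the first step and $s>1/4$, the sum is $O(\lambda^{-s}Q^{1/4}(J_\lambda+\varepsilon\lambda)^{1/4})$. As $\lambda^{1-2s}\log(2\lambda)\le J_\lambda^{1/2}$, we obtain $Q\lesssim1+Q^{1/2}$ uniformly in $\varepsilon$. Thus $\tilde J_\lambda\lesssim J_\lambda$.
\end{proof}

The next lemma contains Theorem \ref{main}(i).

\begin{lemma}\label{compact}
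Let smooth data $u_0^M$ converge in $H^s$. The smooth solutions exist on an interval $[0,T]$ depending only on $\sup\|u_0^M\|_{H^s}$. They are bounded in $L^\infty H^s\cap L^2C^\delta$ for $\delta<\min(s,3s-1)$. A subsequence converges in $C([0,T];L^2)$ to a solution in $CH^s\cap L^2C^\delta$.
\end{lemma}
\begin{proof}
As long as $\|u\|_{L^2C^\delta}\le1$, Lemma \ref{energy} bounds $u$ in $L^\infty H^s$. Then \eqref{str} with $p$ close to $2$ and Bernstein's inequality bound $u$ in $L^pC^\delta$. Hence $\|u\|_{L^2C^\delta}\le CT^{1/2-1/p}$, and a continuity argument gives the uniform bounds for one value of $\delta$. The other values follow from \eqref{str}.

By the Arzel\`a--Ascoli theorem a subsequence converges in $CL^3_{\rm loc}$. The fields $A$ converge locally in $L^4$ and the potentials $A_0$ converge weakly in $L^{3/2}$, so the limit is a solution. It conserves the $L^2$ norm by Lemma \ref{energy}. Therefore the convergence holds in $CL^2$.
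\end{proof}

\section{The difference of two solutions}
In this section we prove Theorem \ref{main}(ii). Constants may depend on $L^\infty H^{1/2}$ norms. Let $Z=C^\delta\cap B^{1/2}_{4,2}$. This is an algebra on which the Riesz transforms are bounded. Moreover
\begin{equation}\label{prod}
\|fg\|_{H^{\pm1/2}}\lesssim\|f\|_{H^{\pm1/2}}\|g\|_Z,\qquad\|G*\varrho\|_Z\lesssim\|\varrho\|_{L^1\cap L^4}.
\end{equation}
Indeed, in $H^{1/2}$ the paraproduct in which $f$ has the lower frequency is bounded by $\|f\|_4\|g\|_{B^{1/2}_{4,2}}$, and the rest by $\|f\|_{H^{1/2}}\|g\|_\infty$. The case $H^{-1/2}$ is dual. The second inequality follows from $S_1G\in L^4\cap L^\infty$ and $W^{1,4}\subset Z$.

\begin{lemma}\label{lip}
Let $u,v\in L^\infty H^{1/2}\cap L^2Z$ solve \eqref{msm} with errors $F_u,F_v\in L^1H^{-1/2}$, and $w=u-v$. Then
\[\|w\|_{L^\infty H^{-1/2}}\lesssim\bigl(\|w(0)\|_{H^{-1/2}}+\|F_u-F_v\|_{L^1H^{-1/2}}\bigr)e^{C\int b\,dt},\]
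where $b=1+\|u\|_Z^2+\|v\|_Z^2$.
\end{lemma}
\begin{proof}
With $A'=A[u+v,w]$ we have
\[(i\d_t+\Delta+2iA[u,u]\cdot\nabla)w=-2i\nabla\cdot(A'v)+\mathcal C(u)-\mathcal C(v)+F_u-F_v.\]
By \eqref{comm} it suffices to bound the nonlinear terms in $H^{-1/2}$ by $b\|w\|_{H^{-1/2}}$. For the cubic terms of $\mathcal C$ this follows from \eqref{prod}. Next, by \eqref{prod} and $S_1G\in W^{2,\infty}$,
\[\|(1-S_1)A'\|_{H^{1/2}}+\|S_1A'\|_{W^{1,\infty}}\lesssim b^{1/2}\|w\|_{H^{-1/2}}.\]
Hence $\|A'v\|_{H^{1/2}}\lesssim b\|w\|_{H^{-1/2}}$ and $\|A'v\|_2\lesssim b^{1/2}\|w\|_{H^{-1/2}}$. Since $\|A[u,u]\|_Z+\|A[v,v]\|_Z\lesssim b^{1/2}$, this also bounds the quintic terms $|A[u,u]|^2w$ and $(A[u,u]+A[v,v])\cdot A'v$.
\end{proof}

Let $u\in L^\infty H^{1/2}\cap L^2C^\delta$ be a solution and $u^\Lambda=S_\Lambda u$. By \eqref{trunc}, $u^\Lambda$ solves \eqref{msm} with the error
\[\mathcal C(u)-\mathcal C(u^\Lambda)-2i\nabla\cdot\bigl((A[u,u]-A[u^\Lambda,u^\Lambda])u^\Lambda\bigr)-\sum_{\lambda>\Lambda}F_\lambda.\]
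By \eqref{prod} the difference of the fields is $O(\Lambda^{-\delta}\beta)$ in $Z$. By H\"older's inequality $\mathcal C(u)-\mathcal C(u^\Lambda)$ is $O(\Lambda^{-\delta}\beta)$ in $L^{4/3}\subset H^{-1/2}$. So the error is $O(\Lambda^{-\delta})$ in $L^1H^{-1/2}$. On the other hand, \eqref{str} with $p=4$ gives
\[\int_0^{T'}\|u^\Lambda\|_Z^2\,dt\lesssim1+\sqrt{T'}\log\Lambda.\]
If $v$ is a second solution with the same data, Lemma \ref{lip} yields $\|u^\Lambda-v^\Lambda\|_{H^{-1/2}}\lesssim\Lambda^{C\sqrt{T'}-\delta}$ on $[0,T']$. We fix $T'$ small, let $\Lambda\to\infty$, and iterate. This proves $u=v$.

Now let $u\in L^\infty H^s$, $s>1/2$. Then $A$ is bounded in $L^\infty\cap\dot H^1$ and $\mathcal C(u)$ is bounded in $L^{2/(2-s)}\subset H^{s-1}$. Thus $(i\d_t+\Delta)u\in L^\infty H^{s-1}$. As in \cite{Kato}, the Strichartz estimates on intervals of length $1/\lambda$ give $\|P_\lambda u\|_{L^pL^q}\lesssim\lambda^{1/p-s}$. Hence $u\in L^2C^\delta$ for $\delta<s-1/2$. By \eqref{str}, $u\in L^2Z$, and Lemma \ref{lip} completes the proof of (ii).

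\section{The initial data}
We turn to (iii). If $\psi$ solves
\begin{equation}\label{scalar}
i\d_t\psi+(\nabla+iA)^2\psi+|\psi|^2\psi=0,\qquad A=G*|\psi|^2,
\end{equation}
then $u=\frac12(\psi,-i\psi)$ solves \eqref{msm}; see the appendix. We work with \eqref{scalar} from now on.

We choose in this order a small absolute constant $\gamma>0$, a number $0<\kappa\le\gamma/100$ with $s<1/2-4\kappa$, an integer $n\ge1000/\gamma$, and a large integer $k_0$. For $k\ge k_0-1$ put
\begin{gather*}
\ell_k=2^k,\quad N_k=e^{\ell_k},\quad\nu_k=N_k^\gamma,\quad h_k=N_k^{-\kappa},\quad\eta_k=h_k^{1/20},\\
R_k=e^{\ell_k^{1/4}},\quad\zeta_k=e^{\ell_k^{1/2}},\quad\omega_k=\frac{\zeta_{k-1}}{\zeta_k},\quad\epsilon_k=\frac{\zeta_k\eta_{k+1}^2}{2N_k^3}.
\end{gather*}
Each of the numbers $\ell_k$, $R_k$, $1/\omega_k$, $1/\eta_k$ dominates every fixed power of the preceding one. The exponents in expressions $\nu^C$ will be absolute, and $\gamma$ is so small that $\nu^C\le N^{1/1000}$ for all of them. Other constants may depend on $\kappa$ and $n$, but not on $k$ or on the parameters $M$, $\theta$ below.

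\medskip\noindent\emph{The unstable wave.}
Let $p_0,p_1$ be even smooth cutoffs on $\R$. We require that $p_0=1$ for $1/5\le|\xi|\le3$, that $p_1=1$ on the support of $p_0$, and that $p_1$ is supported in $1/10\le|\xi|\le4$. Let $\varphi_0(\tau,y)$, $y\in\R$, solve
\[i\d_\tau\varphi_0+\d^2\varphi_0=\d^{-1}v_0,\qquad v_0=2\Re\varphi_0,\qquad\varphi_0(0)=-ip_1(D)\delta_0.\]
Then $\hat v_0=-2\xi^2p_1(\xi)\sinh(\varpi\tau)/\varpi$ with $\varpi^2=2i\xi-\xi^4$. For $\sigma'>0$ we have $|\Re\varpi|\le\sigma'$ if and only if
\begin{equation}\label{disp}
\xi^2\le\sigma'^2\xi^4+\sigma'^4.
\end{equation}
This holds for all $\xi$ if $\sigma'=\sigma:=2^{-1/3}$, with equality at $|\xi|=2^{-1/6}$. It holds with $\sigma'=1/2$ on the support of $1-p_0$. Thus $\|\varphi_0\|_{H^2}\lesssim e^{\sigma\tau}$ and $\|y\varphi_0\|_{H^2}\lesssim(1+\tau)e^{\sigma\tau}$, while $\|v_0\|_2^2\gtrsim\tau^{-1}e^{2\sigma\tau}$ for large $\tau$.

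Let $0\le b_k\le1$ be smooth, equal to $1$ for $|y|\le R_k$ and to $0$ for $|y|\ge R_k+R_k^{1/2}$, with $|b_k^{(j)}|\lesssim R_k^{-j/2}$. We define $\tau_k$ by
\begin{equation}\label{tau}
2\epsilon_k^2\|b_k^2\|_2^2\int_0^{\tau_k}(\tau_k-\tau)\|v_0(\tau)\|_2^2\,d\tau=\eta_k^2.
\end{equation}
Then $\tau_k\sim\ell_k$ and
\begin{equation}\label{size}
\eta_k^2\lesssim R_k\epsilon_k^2e^{2\sigma\tau_k}\lesssim\ell_k\eta_k^2.
\end{equation}

\noindent\emph{The trajectories.}
Put $t_k^-=\tau_k/\zeta_k^2$ and $t_k=t_k^-+N_k^{-1/10}$. Let $O_{k_0}$ be the identity, and let $O_{k+1}$ be $O_k$ followed by the rotation through the angle $N_k^{-1/8}$. Define
\[\xi_k=N_kO_k(1,0),\qquad x_{k_0-1}=0,\qquad x_k(t)=x_{k-1}(t_k)+2\xi_k(t-t_k).\]
For $0\le t\le1$ we have
\begin{equation}\label{geom}
|x_k(t)|\le3N_k,\qquad|x_{k+1}(t)|\ge N_k^{4/5},\qquad|x_k(t)|\ge N_k^{9/10}\ \text{ if }t\le t_k^-.
\end{equation}
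The first bound follows by induction and implies the third. The second holds because the line $x_{k+1}(\R)$ misses the origin by at least $N_k^{7/8}(t_k-t_{k+1})-3N_{k-1}$.

\medskip\noindent\emph{The packets.}
The \emph{$k$-th amplitude} of a function $\phi$ is the function $a$ given by
\[\phi(t,x)=\Bigl(\frac{\zeta_k^3}{2N_k}\Bigr)^{1/2}e^{i(\xi_k\cdot x-N_k^2t)}\,a\bigl(\zeta_k^2t,\ \zeta_kO_k^{-1}(x-x_k(t))\bigr).\]
Let $\psi_k^0$ be the function whose $k$-th amplitude at $t=0$ is $a_k^0=b_k(y_1)\chi(h_ky_2)$. These functions have disjoint supports, and $\|\psi_k^0\|_2^2\sim\zeta_kR_k/(h_kN_k)$. Hence $\psi_0=\sum_{k\ge k_0}\psi_k^0$ converges in $H^{s_0}$, $s_0=1/2-\kappa$, and its norm tends to $0$ as $k_0\to\infty$.

Fix $0<\theta\le1$ and put $\theta_k=\theta^{2^{-k}}$, so that $\theta_k=\theta_{k+1}^2$. Fix an even real Schwartz function $g_0$ with $\hat g_0=1$ on $[-4,4]$. Let $\psi=\psi^M$ be the smooth solution with data $\sum_{k=k_0}^M\psi_k^0$, modified by multiplying the last amplitude $a_M^0$ by $\exp(-i\theta_{M+1}\epsilon_Mg_0(y_2))$. These data converge to $\psi_0$ in $H^{s_0}$. By Lemma \ref{compact} the solutions exist up to a time $T>t_{k_0}$ which is independent of $M$ and $\theta$, and
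\begin{equation}\label{apriori}
\|\psi\|_{L^\infty H^{s_0}}+\|\psi\|_{L^2C^{1/2-4\kappa}}\lesssim1.
\end{equation}

Let $\Pi_k=\chi(|D-\xi_k|/\nu_k^2)$ and let $a$ be the $k$-th amplitude of $\Pi_k\psi$. The signal carried by packet $k$ is the function $Y_k$ defined by
\begin{equation}\label{defY}
\Gamma_k(y_2)=\int|a(\tau_k,y)|^2\,dy_1,\qquad Y_k=\d^{-1}\bigl(1-S_{h_k^{2/3}}\bigr)\Gamma_k.
\end{equation}

\begin{proposition}\label{signal}
For $k_0\le k\le M$ we have $\|Y_k\|_{H^1}\le\eta_k/\omega_k$ and
\begin{equation}\label{sig}
\|p_1(D/\omega_k)(Y_k-\theta_k\eta_k^2\delta_0)\|_2\le R_k^{-1/10}\omega_k^{1/2}\eta_k^2.
\end{equation}
\end{proposition}

The proof occupies the next two sections.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Lemma \ref{compact} a subsequence of $\psi^M$ converges in $CL^2$, and hence in $CH^s$. The limit $\psi^\theta$ is a solution with data $\psi_0$ which satisfies \eqref{apriori}. The left side of \eqref{sig} depends continuously on $\psi(t_k^-)\in L^2$. So \eqref{sig} holds for $\psi^\theta$ and all $k$. If $\psi^\theta=\psi^{\theta'}$ on $[0,T']$, then $|\theta_k-\theta_k'|\lesssim R_k^{-1/10}$ for all large $k$. Since $2^k(\theta_k-\theta_k')\to\log(\theta/\theta')$, it follows that $\theta=\theta'$.
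\end{proof}

\section{The instability of one packet}
In this section we drop the index $k$, except in $\tau_k$, and write $+$ for the index $k+1$. Let $K=G_1*{}=\d_2\Delta^{-1}$ and
\[X=L^2_{y_1}H^1_{y_2},\qquad X_\infty=L^2_{y_1}W^{1,\infty}_{y_2}.\]
In all mixed norms $y_1$ is the outer variable. For fixed $y_1$, convolution with $G_j(y_1,\cdot)$ has a symbol of modulus $\frac12e^{-|\xi y_1|}$. Therefore
\begin{equation}\label{mixed}
\|G*f\|_{L^\infty H^m}\le\|f\|_{L^1H^m},\qquad\|f_1K(f_2f_3)\|_X\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_X,
\end{equation}
and for $f_1$ and $f_2$ we may use the norm of $X_\infty$ instead.

We write $f\in\cS$ if every $H^m$ norm of $f(\tau)$ in the variables $(y_1,hy_2)$ is $O(R^{C_m})$, uniformly for $0\le\tau\le\tau_k$. The class $\cM$ is defined in the same way with $C^m$ norms. Then $\cS\subset\cM$ and $\cM\cS\subset\cS$. The first bound in \eqref{mixed} is invariant under scaling of $y_2$, and $\nabla K=\d_2\nabla\Delta^{-1}$. Hence
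\begin{equation}\label{slow}
G*(\cS\cS)\subset\cM,\qquad\nabla K(\cS\cS)\subset h\cM.
\end{equation}

We consider the equation
\begin{equation}\label{amp}
\begin{gathered}
i\d_\tau a+\Delta a=(K|a|^2)a+\mathcal E(a)+F\quad(\tau\ne\tau_c),\\
a(0-)=a^0,\qquad a(\tau_c+)=e^{-i(\Theta^s+\Theta^r)}a(\tau_c-)+F_c,
\end{gathered}
\end{equation}
on $[0,\tau_k]$, where $0\le\tau_c\le\omega$ and
\[\mathcal E(a)=-2i\mathsf A\cdot\nabla a+\Bigl(|\mathsf A|^2-i\nabla\cdot\mathsf A-\frac\zeta{2N}|a|^2+\mathsf V\Bigr)a,\quad\mathsf A=\frac\zeta{2N}G*|a|^2+\mathsf A^e.\]
The coefficients are real, and $\Theta^s,\Theta^r$ depend only on $y_2$. We assume
\begin{gather}
\mathsf A^e,\mathsf V,\Theta^s\in N^{-1/2}\cM,\quad\|F\|_{L^1X}+\|F_c\|_X\le N^{-3.1},\quad\|a\|_{H^n}\le\nu^{n+1},\label{hyp1}\\
\|\Theta^r\|_{H^1}\le\epsilon\eta^{-3},\qquad\|p_1(D)(\Theta^r-\theta_+\epsilon\delta_0)\|_2\le R_+^{-1/10}\epsilon.\label{hyp2}
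\end{gather}

\begin{proposition}\label{instab}
Under these assumptions the function $Y$ obtained from $a$ by \eqref{defY} satisfies $\|Y\|_{H^1}\le R^C\eta$ and
\[\|p_1(D/\omega)(Y-\theta_+^2\eta^2\delta_0)\|_2\lesssim\ell^4R_+^{-1/10}\omega^{1/2}\eta^2.\]
\end{proposition}

We begin with a slowly varying approximate solution. Let $b_\tau=e^{i\tau\d^2}b$, and note that $\|b_\tau-b\|_{H^2}\lesssim\ell R^{-3/4}$.

\begin{lemma}\label{wkb}
There is $U\in\cS$ which solves \eqref{amp} with $\Theta^r=F_c=0$ and some $F\in N^{-20}\cS$. Moreover, for a real $\Omega\in\cM$ with $\nabla\Omega\in h\cM$,
\begin{equation}\label{form}
U-e^{-i\Omega}b_\tau(y_1)\chi(hy_2)\in h\cS.
\end{equation}
\end{lemma}
\begin{proof}
For $B\in\cS$ put $\Omega=\int_0^\tau K|B|^2\,d\tau'+1_{\tau>\tau_c}\Theta^s$. The equation for $U=e^{-i\Omega}B$ becomes
\[i\d_\tau B+\Delta B=2i\nabla\Omega\cdot\nabla B+(i\Delta\Omega+|\nabla\Omega|^2)B+e^{i\Omega}\mathcal E(e^{-i\Omega}B)=:\mathcal T(B),\]
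with $B(0)=a^0$ and no jump. The operator $\mathcal T$ is polynomial in $B$ and $\bar B$. By \eqref{slow} it maps $\cS$ to $h\cS$, and $B-B'\in h^j\cS$ implies $\mathcal T(B)-\mathcal T(B')\in h^{j+1}\cS$. The free flow preserves $\cS$. Hence the $j$-th Picard iterate, starting from $e^{i\tau\Delta}a^0$, has a residual in $h^{j+1}\cS$. We take $j\ge20/\kappa$.
\end{proof}

Let $\Phi=K|U|^2\in\cM$ and $\mathcal L=i\d_\tau+\Delta-\Phi$. Differentiating the equation we see that the flow of $\mathcal L$ preserves $\cS$. It is uniformly bounded on $X$, since $\d_2\Phi\in h\cM$. Let $V$ solve $\mathcal LV=0$ with $V(\tau_c)=U(\tau_c+)$. Then $U-V\in N^{-1/2}\cS$, so $V$ also satisfies \eqref{form}. With $\rho_0=(a^0)^2$ it follows that
\begin{equation}\label{V}
\begin{gathered}
|\nabla V|+\bigl||V|^2-\rho_0\bigr|\lesssim R^{-1/2},\\
\|V\|_{X_\infty}\lesssim R^{1/2},\qquad\|1_{|y_1|>2R}V\|_{X_\infty}\lesssim\ell R^{-3/4}.
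\end{gathered}
\end{equation}
We put $\varrho[z]=2\Re(\bar Vz)$ and, for a given $T_1\le\tau_k$, $|||z|||_{\sigma'}=\sup_{[\tau_c,T_1]}e^{-\sigma'\tau}\|z\|_X$. The next lemma gives the sharp growth rate of the linearized equation.

\begin{lemma}\label{linear}
Let $\mathcal Lz=VK\varrho[z]+\cF$ on $[\tau_c,T_1]$. If $(P,\sigma')$ is $(p_0(D_2),\sigma)$ or $(1-p_0(D_2),1/2)$, then
\[|||P\varrho[z]|||_{\sigma'}+R^{-1}|||Pz|||_{\sigma'}\lesssim\|Pz(\tau_c)\|_X+\int_{\tau_c}^{T_1}e^{-\sigma'\tau}\|\cF\|_X\,d\tau+h^{1/2}|||z|||_{\sigma'}.\]
\end{lemma}
\begin{proof}
Denote the right side by $\mathsf R$, and let $\varrho=\varrho[z]$. The commutators of $P$ with $\Phi$ and $V$ gain a factor $hR^C$. So, up to errors $O(hR^C\|z\|_X)$ which are covered by $\mathsf R$,
\begin{equation}\label{Pz}
\mathcal LPz=VKP\varrho+P\cF,\qquad P\varrho=2\Re(\bar VPz).
\end{equation}
Let $i\d_\tau\varphi+\Delta\varphi=KP\varrho$ with $\varphi(\tau_c)=0$. Put $v=2\Re\varphi$ and $\tilde z=Pz-V\varphi$. Up to the same errors,
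\[\mathcal L\tilde z=P\cF-2\nabla V\cdot\nabla\varphi,\qquad P\varrho=|V|^2v+2\Re(\bar V\tilde z).\]
Since $\nabla K$ is bounded on $X$, we have $|||\nabla\varphi|||_{\sigma'}\lesssim|||P\varrho|||_{\sigma'}$. By \eqref{V},
\begin{equation}\label{ztilde}
|||\tilde z|||_{\sigma'}+\int e^{-\sigma'\tau}\|\tilde z\|_X\,d\tau\lesssim\mathsf R+\ell R^{-1/2}|||P\varrho|||_{\sigma'}.
\end{equation}
The function $v$ has zero Cauchy data and solves
\[\d_\tau^2v+\Delta^2v=2\d_2P\varrho=2\rho_0\d_2v+\mathcal G,\]
where $\|\mathcal G\|_2\lesssim R^{-1/2}\|v\|_X+\|\tilde z\|_X+hR^C\|z\|_X$. Let $Q=\|\d_\tau v\|_2^2+\|\Delta v\|_2^2+2\sigma'^2\|v\|_2^2$. Then
\begin{align*}
Q'&=4\langle\rho_0\d_2v+\sigma'^2v,\d_\tau v\rangle+2\langle\mathcal G,\d_\tau v\rangle\\
&\le2\sigma'\|\d_\tau v\|_2^2+\frac2{\sigma'}\Bigl(\|\d_2v\|_2^2+(\sigma'^4+Ch)\|v\|_2^2\Bigr)+2\|\mathcal G\|_2Q^{1/2}.
\end{align*}
Here we used $0\le\rho_0\le1$ and $|\d_2\rho_0|\lesssim h$. As \eqref{disp} holds for the frequencies $\xi_2$ of $v$, we get $Q'\le(2\sigma'+Ch)Q+2\|\mathcal G\|_2Q^{1/2}$. Hence $|||v|||_{\sigma'}\lesssim\int e^{-\sigma'\tau}\|\mathcal G\|_2\,d\tau$. Together with \eqref{ztilde} and $\ell R^{-1/2}\ll1$ this gives $|||P\varrho|||_{\sigma'}\lesssim\mathsf R$.

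Finally we split $P\varrho$ at $|y_1|=2R$ and use \eqref{mixed}, \eqref{V} and \eqref{Pz} to obtain
\[\|VKP\varrho\|_X\lesssim R\|P\varrho\|_X+\ell R^{-1/4}\|Pz\|_X+hR^C\|z\|_X.\]
The bound for $Pz$ now follows from the first equation in \eqref{Pz}.
\end{proof}

\begin{lemma}\label{wlemma}
Let $w=a-U$ and $\varrho_0=\theta_+\epsilon\,b(y_1)^2v_0(\tau,y_2)$. Then $\|w\|_X\lesssim N^{-3.1}$ before $\tau_c$. On $[\tau_c,\tau_k]$,
\[\|w\|_X\le R^2\eta,\quad\|(1-p_0(D_2))w\|_X\le R^C\eta^2,\quad\|\varrho[w]-\varrho_0\|_2\lesssim\ell R_+^{-1/10}\eta.\]
\end{lemma}
\begin{proof}
By \eqref{hyp1}, $\|w\|_{H^3}\le\nu^C\|w\|_2+N^{-50}$. Thus $\|\mathcal E(a)-\mathcal E(U)\|_X\le N^{-1/3}\|w\|_X+N^{-20}$. Together with \eqref{mixed} this shows that $\mathcal Lw=VK\varrho[w]+\cF$ for $\tau>\tau_c$, where
\[\|\cF\|_X\le R^C\|w\|_X^2+N^{-1/4}\|w\|_X+\|F\|_X+N^{-10}\]
as long as $\|w\|_X\le1$. Before $\tau_c$ the same holds with $U$ in place of $V$. Since $R^C\tau_c\le1$, Gronwall's inequality gives the first claim, and
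\[w(\tau_c+)=-i\Theta^rV(\tau_c)+O_X(N^{-3.1}).\]
By \eqref{hyp2}, the parts $p_0(D_2)w$ and $(1-p_0(D_2))w$ have initial size $O(R^{1/2}\epsilon)$ and $O(R^{1/2}\epsilon\eta^{-3})$, respectively.

Put $E(\tau)=\epsilon e^{\sigma\tau}+\epsilon\eta^{-3}e^{\tau/2}$. By \eqref{size}, $e^{\sigma\tau_k}\le N^{3.1}$. Hence the second term of $E$ is at most $1/N$, and $E\le\eta$. Moreover $\int_0^{\tau_k}e^{-\sigma\tau}E^2\,d\tau\lesssim\epsilon\eta$. Suppose that $\|w\|_X\le R^2E$ on $[\tau_c,T_1]$. Since $h^{1/2}=\eta^{10}$, we then have
\begin{equation}\label{small}
\int e^{-\sigma\tau}\|\cF\|_X\,d\tau+h^{1/2}|||w|||_\sigma\le R^C\eta\epsilon.
\end{equation}
The function $e^{-\tau/2}E$ is increasing, so the two cases of Lemma \ref{linear} give
\begin{align*}
\|p_0(D_2)w(T_1)\|_X&\lesssim R^{3/2}\epsilon e^{\sigma T_1},\\
\|(1-p_0(D_2))w(T_1)\|_X&\lesssim R^{3/2}\epsilon\eta^{-3}e^{T_1/2}+R^C\eta E(T_1).
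\end{align*}
This improves the assumption, and proves the next two claims by continuity.

For the last claim we compare $w$ with $w_0=\theta_+\epsilon V\varphi_0(\tau-\tau_c,y_2)$. Suppressing the shift in time,
\[\mathcal L(V\varphi_0)-VK\varrho[V\varphi_0]=2\d_2V\d_2\varphi_0+V\bigl(\d_2^{-1}v_0-K(|V|^2v_0)\bigr).\]
By \eqref{form} and the weighted bound for $\varphi_0$, we may drop the first term and replace $|V|^2$ by $|b_\tau|^2$, at the cost of $hR^Ce^{\sigma\tau}$ in $X$. The frequencies of $v_0$ have size one, and $K-\d_2^{-1}=-\d_2^{-1}\d_1^2\Delta^{-1}$. So we may replace $K(|b_\tau|^2v_0)$ by $|b_\tau|^2\d_2^{-1}v_0$ at the cost of $R^{-1/4}e^{\sigma\tau}$. What remains is $V(1-|b_\tau|^2)\d_2^{-1}v_0$, which is $O(R^{1/4}e^{\sigma\tau})$ in $X$.

By \eqref{hyp2}, $\|p_0(D_2)(w-w_0)(\tau_c)\|_X\lesssim R^{1/2}R_+^{-1/10}\epsilon$. Note that $\ell R^{-1/4}\le R_+^{-1/10}$. Lemma \ref{linear}, \eqref{small} and \eqref{size} now give
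\[\|p_0(D_2)\varrho[w-w_0]\|_X\lesssim R^{1/2}R_+^{-1/10}\epsilon e^{\sigma\tau}\lesssim\ell R_+^{-1/10}\eta.\]
Furthermore $\|\varrho[w_0]-\varrho_0\|_2\lesssim R^{-1}\eta$, by \eqref{form} and $\tau_c\le\omega$. Both $(1-p_0(D_2))\varrho[w]$ and $(1-p_0(D_2))\varrho_0$ are $O(R^C\eta^2)$, the latter by \eqref{disp}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{instab}]
Let $\Gamma=\int|a|^2dy_1$, $j=\int\Im(\bar a\d_2a)\,dy_1$ and $\mathsf T=\d_2K$. The conservation laws in the appendix give
\begin{equation}\label{laws}
\d_\tau\Gamma=-2\d_2j,\qquad-2\d_\tau j=2\int|a|^2\mathsf T|a|^2dy_1+4\d_2\int|\d_2a|^2dy_1-\d_2^3\Gamma.
\end{equation}
These hold up to errors from $\mathcal E$, $F$ and the jump, whose time integrals are $O(N^{-1/3})$ in $L^2$ for the first equation and in $L^1$ for the second. Initially $j=0$. All terms which contain only $U$ are smooth on the scale $1/h$, so they are $O(N^{-10})$ at frequencies above $h^{2/3}$. The other parts of $\Gamma$ and $j$ are $O(R^C\eta)$ in $L^2$. Thus
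\[Y=-2\int_0^{\tau_k}\bigl(1-S_{h^{2/3}}\bigr)j\,d\tau+O_{L^2}(N^{-1/4}),\]
and $\|Y\|_{H^1}\le R^C\eta$.

We apply $P_\omega=p_1(D_2/\omega)$ to the second equation in \eqref{laws}. This operator maps $L^1(\R)$ to $L^2(\R)$ with norm $O(\omega^{1/2})$. Let $\rho'=|a|^2-|U|^2=2\Re(\bar Uw)+|w|^2$. We have $P_\omega p_0(D_2)=0$, and commutators of $P_\omega$ with $U$ gain $hR^C/\omega$. Hence Lemma \ref{wlemma} gives
\[\|\rho'\|_{L^1H^1}\le R^C\eta,\qquad\|P_\omega\rho'\|_{L^1L^2}\le R^C\eta^2.\]
So the last term in \eqref{laws} contributes $O(\omega^3R^C\eta^2)$. Since $\d_2U\in h\cS$, the middle term contributes $O(\omega^{3/2}R^C\eta^2)$.

In the first term, $\rho'\,\mathsf T|U|^2$ contributes $O(hR^C\eta)$ by \eqref{slow}. The product $|U|^2\mathsf T\rho'$ contributes $O(\omega R^C\eta^2)$, because $\|\mathsf TP_\omega\rho'\|_{L^\infty L^2}\lesssim\omega\|P_\omega\rho'\|_{L^1L^2}$. It remains to consider $\rho'\mathsf T\rho'$. After $\tau_c$ it equals $\varrho[w]\mathsf T\varrho[w]$ up to $O(R^C\eta^3)$ in $L^1$. The operator $\mathsf T$ is bounded on $L^2$, and
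\[\|\varrho_0\|_2\lesssim\ell\eta,\qquad\|(1-\mathsf T)\varrho_0\|_2\lesssim\|\d_1\varrho_0\|_2\lesssim R^{-1/2}\eta.\]
By Lemma \ref{wlemma} we conclude that $\|\rho'\mathsf T\rho'-\varrho_0^2\|_1\lesssim\ell^2R_+^{-1/10}\eta^2$. Before $\tau_c$ this bound is trivial. Finally,
\[\bigl\|P_\omega(v_0^2-\|v_0\|_2^2\delta_0)\bigr\|_2\lesssim\omega^{3/2}\|yv_0^2\|_1\lesssim\omega^{3/2}\ell e^{2\sigma\tau}.\]
Altogether, up to admissible errors,
\[-2\d_\tau P_\omega j=2\theta_+^2\epsilon^2\|b^2\|_2^2\,\|v_0\|_2^2\,P_\omega\delta_0+O_{L^2}\bigl(\ell^2R_+^{-1/10}\omega^{1/2}\eta^2\bigr).\]
We integrate twice and use \eqref{tau}.
\end{proof}

\section{The interaction of the packets}
We now show that the $k$-th packet of $\psi=\psi^M$ obeys \eqref{amp}. Fix $k\le M$, and write $N=N_k$, $\nu=\nu_k$, $\ell=\ell_k$ and $I=[0,t_k^-]$. Quantities of size $O(N^{-50})$ are called negligible. Let $\beta=1+\|\psi\|_{C^{2/5}}^2$, so that $\int\beta\,dt\lesssim1$.

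We follow four components $\phi_j$, $j\in\{*,k,k+1,k+2\}$, omitting those with zero data. The data of $\phi_*$ are $\sum_{j<k}\psi_j^0$, and we set $\xi_*=x_*=0$, $N_*=0$ and $\mu_*=N^{3/5}$. The data of the other three components, the \emph{packets}, are the corresponding summands of $\psi(0)$, and for them $\mu_j=\nu$. Put
\begin{gather*}
r=\psi-\sum_j\phi_j,\qquad\chi_j=\chi\Bigl(\frac{|x-x_j(t)|}{\nu\mu_j}\Bigr),\qquad\varrho_j=\chi_j\Bigl(|\phi_j|^2+2S_{\mu_j}\Re(\phi_j\bar r)\Bigr),\\
\mathcal A_j=G*\varrho_j+\chi_j\sum_{l\ne j}G*\varrho_l,\qquad\mathcal V_j=\varrho_j+\chi_j\sum_{l\ne j}\varrho_l.
\end{gather*}
We define the $\phi_j$ by the system
\[i\d_t\phi_j+(\nabla+i\mathcal A_j)^2\phi_j+\mathcal V_j\phi_j=0.\]
Here $\psi$ is a given smooth function. The energy method yields a local solution, which persists as long as its $H^n$ norm is bounded. The norms $\|\phi_j\|_2$ are conserved. Let $f_j(t,x)$ be the value of $e^{-i(\xi_j\cdot x-|\xi_j|^2t)}\phi_j$ at $x+x_j(t)$. With translated coefficients,
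\begin{equation}\label{fj}
i\d_tf_j+(\nabla+i\mathcal A_j)^2f_j=(2\xi_j\cdot\mathcal A_j-\mathcal V_j)f_j.
\end{equation}

We say that $j\ne l$ are \emph{apart} at time $t$ if $d_{jl}=|x_j-x_l|\ge10\nu\max(\mu_j,\mu_l)$. By \eqref{geom} this fails on $I$ only in a \emph{collision} of two consecutive packets $i$ and $i+1$. A collision lasts for a time $O(\nu^2/N_{i+1})$. The relative velocities are $\gtrsim N_j$, so
\begin{equation}\label{far}
\int_{\rm apart}(1+N_j)\,d_{jl}^{-1}\,dt\lesssim\ell.
\end{equation}

\begin{lemma}\label{decouple}
On $I$ we have
\[\|r\|_2\le N^{-3.8},\qquad\|f_j\|_{H^n}+\|\langle x\rangle^nf_j\|_2\le\mu_j^n\|f_j\|_2.\]
\end{lemma}
\begin{proof}
Initially $\|r\|_2\le N^{-3.9}$, and the second bound holds with an extra factor $\nu^{-1}$. We assume both bounds on an initial part of $I$ and improve them.

\emph{Consequences of the bounds.} Up to negligible errors in $H^{10}$, $\phi_j$ is supported in $|x-x_j|\le\nu\mu_j/2$ and has frequencies in $|\xi-\xi_j|\le\nu\mu_j$. For a packet, all $W^{10,p}$ norms of $f_j$ and $\varrho_j$ are bounded by $\nu^CN_j^{-1/2}$ and $\nu^CN_j^{-1}$, respectively. Projecting $\psi-r$ to the frequencies of $\phi_j$ and using \eqref{apriori}, we obtain
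\begin{equation}\label{sup}
\int N_j\|\phi_j\|_\infty^2\,dt\le\nu^{1/2},\qquad\|\phi_*\|_{C^{2/5}}^2\lesssim\beta,\qquad\|\phi_*\|_{H^{1/3}}\lesssim1.
\end{equation}
In particular $\|r\|_\infty^2+\|\mathcal A_j\|_\infty^2+\|\nabla G*\varrho_j\|_\infty\lesssim\beta$, and $A$ and $G*\varrho_j$ are bounded in $L^6$. Also $\|r\|_2\le N^{-1}\|f_j\|_2$.

\emph{Derivatives.} The spatial operator in \eqref{fj} is symmetric, so only commutators enter the $H^n$ estimate for $f=f_j$. For $m\le n$,
\[\|\varrho_j\|_{H^m}\lesssim\|f\|_\infty(\|f\|_{H^m}+\mu_j^m\|r\|_2),\]
and the same holds for $\|\varrho_j\|_{W^{m,1}}$ with $\|f\|_2$ in place of $\|f\|_\infty$. By \eqref{moser}, the terms containing only $\varrho_j$ and no factor $\xi_j$ contribute $O(\beta(\|f\|_{H^n}+\mu_j^n\|r\|_2))$.

For a packet, the logarithmic bound for singular integrals gives $N_j\|\nabla G*\varrho_j\|_\infty\lesssim\ell(1+N_j\|f\|_\infty^2)$. The second inequality in \eqref{moser} involves only $n-1$ derivatives. So the potential $2\xi_j\cdot G*\varrho_j$ contributes
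\[O\bigl(\ell(1+N_j\|f\|_\infty^2)\,\nu^{n-1}\|f\|_2\bigr).\]
If $j$ and $l$ are apart, then $\chi_j\varrho_l=0$ and $|\d^\alpha(\chi_jG*\varrho_l)|\lesssim\nu^{-2|\alpha|}d_{jl}^{-1}$. The terms containing $\varrho_l$ then contribute $O((\beta+N_j)d_{jl}^{-1}\nu^{-2}\mu_j^n\|f\|_2)$, besides a further $O(\beta\|f\|_{H^n})$. In a collision they contribute $O(N_jN_l^{-1}\nu^{n+C}\|f\|_2)$, which integrates to $O(N^{-1}\nu^{n+C}\|f\|_2)$. By \eqref{far}, \eqref{sup} and Gronwall's inequality,
\[\|f\|_{H^n}\lesssim\nu^{-1/3}\mu_j^n\|f\|_2.\]

\emph{Weights.} We have
\[\frac d{dt}\|\langle x\rangle^nf\|_2\lesssim\|\langle x\rangle^{n-1}\nabla f\|_2+\|\mathcal A_j\|_\infty\|\langle x\rangle^{n-1}f\|_2\lesssim\beta\|\langle x\rangle^nf\|_2+\|f\|_{H^n}.\]
Hence the weighted norm obeys the same improved bound.

\emph{The remainder.} Let $\varrho=\sum\varrho_l$ and $\varrho'=|\psi|^2-\varrho$. Up to sign and negligible terms, $(i\d_t+(\nabla+iA)^2+|\psi|^2)r$ is the sum over $j$ of
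\[2i(G*\varrho')\cdot\nabla\phi_j-(G*\varrho')\cdot(A+G*\varrho)\phi_j+\varrho'\phi_j.\]
We estimate this in $L^2$. The middle term is $O(\|G*\varrho'\|_3\|\phi_j\|_\infty)$. Up to an error which is negligible in $L^1\cap L^2$,
\[\varrho'=\sum_l2(1-S_{\mu_l})\Re(\phi_l\bar r)+|r|^2+\sum_{l\ne l'}\phi_l\bar\phi_{l'}.\]

The kernel $(1-S_\mu)G$ has $L^1$ norm $O(1/\mu)$ and decays rapidly. So the $l$-th term of the first sum contributes $O(\beta\|r\|_2)$ and, unless $j$ and $l$ are apart, $O(\mu_l^{-1}\|\phi_l\|_\infty\|\nabla\phi_j\|_\infty\|r\|_2)$. The last coefficient has a bounded integral. For a packet $j=l$ this follows from \eqref{sup}. For $j=l=*$ it follows from $\|\nabla\phi_*\|_\infty\lesssim(\nu\mu_*)^{3/5}\beta^{1/2}$. In a collision the coefficient is at most $\nu^C(N_j/N_l)^{1/2}$, for a time $O(\nu^2/\max(N_j,N_l))$.

Next, $\|G*|r|^2\|_3\lesssim\|r\|_2^{5/3}\|r\|_\infty^{1/3}$ and $\|\nabla\phi_j\|_6\le\nu^CN^2$. Thus $|r|^2$ contributes $O(\beta\|r\|_2)$.

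The products $\phi_l\bar\phi_{l'}$ are negligible except in a collision of $i$ and $i+1$. There they are localized at the point of collision, have size $\nu^C(N_iN_{i+1})^{-1/2}$, and have frequencies $\sim N_{i+1}$. So convolution with $G$ compensates for the derivative on $\phi_j$. The source has norm at most $\nu^CN_i^{-1}N_{i+1}^{-1/2}$, and its integral is at most $\nu^CN_i^{-1}N_{i+1}^{-3/2}\le\nu^CN^{-4}$.

Gronwall's inequality gives $\|r\|_2\lesssim N^{-3.9}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{signal}]
We use downward induction on $k$. We shall show that the $k$-th amplitude of $\phi_k$, multiplied by a suitable function of modulus one, satisfies \eqref{amp}--\eqref{hyp2}. Since $\phi_k=\Pi_k\psi+O_{L^2}(N^{-3.8})$ and $\ell^4R_{k+1}^{-1/10}\ll R_k^{-1/10}$, Proposition \ref{instab} then gives the assertion for $k$.

We rescale \eqref{fj} with $j=k$. By the rotation covariance of $G$, the density $|\phi_k|^2$ produces the term $(K|a|^2)a$ and the nonlinear terms of $\mathcal E(a)$. Any other drift or potential may be put into $F$ if its norm in $L^1_tC^2$ is at most $N^{-3.11}$. A potential of the form $\chi_kc(t)$ is removed by a phase depending only on $t$, up to a negligible error. We go through the remaining terms.

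The difference $\varrho_k-|\phi_k|^2$ produces coefficients of size at most $\nu^CN^{1/2}\|r\|_2\le\nu^CN^{-3.3}$. They go into $F$.

By \eqref{geom}, $\varrho_*$ is supported at distance $\gtrsim N^{9/10}$ from $x_k(t)$. It produces the drift $\chi_kG*\varrho_*$ and the potential
\[2\chi_k\,\xi_k\cdot\bigl(G*\varrho_*-G*\varrho_*(x_k(t))\bigr)=O(\nu^2N^{-4/5}).\]
Both are smooth on the scale $\nu^2\gg1/h_k$. They give $\mathsf A^e,\mathsf V\in N^{-1/2}\cM$.

If $k=M$ there are no further terms. We take $\tau_c=0$, $\Theta^s=0$ and $\Theta^r=\theta_{M+1}\epsilon_Mg_0$, and \eqref{hyp2} holds. Now let $k<M$. For $l=k+1,k+2$,
\[\int_I\bigl(\|\chi_kG*\varrho_l\|_{C^4}+\|\chi_k\varrho_l\|_{C^4}\bigr)\,dt\le\nu^CN_l^{-2}.\]
So all terms containing these densities go into $F$, except for
\[W=2\chi_k\,\xi_k\cdot G*\varrho_{k+1},\qquad\int_I\|W\|_{C^4}\,dt\le\nu^CN^{-3}.\]
Let $I_c=\{|t-t_{k+1}|\le N^{-1/5}\}$. The left end point of $I_c$ is $t_{k+1}^-$. Outside $I_c$ we subtract $\chi_kW(t,x_k(t))$ from $W$. What remains is $O(\nu^CN^{-5}|t-t_{k+1}|^{-2})$ in $C^2$, and goes into $F$.

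On $I_c$ we multiply the amplitude by $e^{i\Xi}$, where
\[\Xi(t)=\int_{t_{k+1}^-}^tW\,dt'-1_{t>t_{k+1}}\int_{I_c}W\,dt'\]
and the integrals are taken in the frame of packet $k$. This phase vanishes at both ends of $I_c$. It replaces the potential $W$ by the jump $\exp(-i\int_{I_c}W\,dt)$ at the time $\tau_c=\zeta_k^2t_{k+1}\le\omega_k$. The commutator terms have integral $O(\nu^CN^{-3.2})$ and go into $F$. The $H^n$ bound in \eqref{hyp1} follows from Lemma \ref{decouple}.

It remains to compute the jump. By Lemma \ref{decouple} and the continuity equation for \eqref{fj}, on $I_c$ the density $\varrho_{k+1}$ in its own frame agrees with $|\Pi_{k+1}\psi(t_{k+1}^-)|^2$ up to a relative error $\nu^CN^{-1/5}$ in $W^{5,1}$. The relative velocity of the packets is $2N'e$, where $|e|=1$ and $N'=N^2(1+O(1/N))$. The directions of $e$, $\xi_k$ and $\xi_{k+1}$ differ by $O(N^{-1/8})$. For $|x|\lesssim\nu^2$,
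\[\int_{|t|\le N^{-1/5}}e\cdot G(x-2N'te)\,dt=\frac1{4N'}\Bigl(\operatorname{sgn}(x\cdot e^\perp)+O(\nu^2N^{-9/5})\Bigr),\]
where $e^\perp=(-e_2,e_1)$. We convolve this with the density, and identify the three directions at the cost of a relative error $\nu^CN^{-1/8}$. In the variables of the $k$-th amplitude we find
\begin{gather*}
\int_{I_c}W\,dt=\chi_k(\Theta+{\rm const})+O_{C^2}(\nu^CN^{-3-1/8}),\\
\Theta(y_2)=\frac{\zeta_{k+1}}{2N^3}\int_{-\infty}^{y_2/\omega_{k+1}}\Gamma_{k+1}(y)\,dy.
\end{gather*}
The constant is a phase, and the error and the cutoff go into $F_c$. We put
\[\Theta^r(y_2)=\frac{\zeta_{k+1}}{2N^3}\,Y_{k+1}(y_2/\omega_{k+1}),\qquad\Theta^s=\Theta-\Theta^r.\]
Then $|\Theta^s|\le N^{-2}$, and the frequencies of $\Theta^s$ are at most $2h_{k+1}^{2/3}/\omega_{k+1}\le h_k$. Hence $\Theta^s\in N^{-1/2}\cM$. Finally, $\delta_0(y/\omega_{k+1})=\omega_{k+1}\delta_0(y)$ and
\[\frac{\zeta_{k+1}\omega_{k+1}\eta_{k+1}^2}{2N^3}=\epsilon_k,\qquad\eta_{k+1}=\eta_k^2.\]
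So the two bounds of the induction hypothesis for $Y_{k+1}$ imply the two bounds in \eqref{hyp2}. This completes the proof of Proposition \ref{signal}, and of Theorem \ref{main}.
\end{proof}

\appendix
\section{Appendix}
We record the two computations used above. For $u=\frac12(\psi,-i\psi)$ we have
\[\Im(u_1\bar u_2)=|u_1|^2=|u_2|^2=\tfrac14|\psi|^2,\qquad\Re(u_1\bar u_2)=0.\]
Hence $A=G*|\psi|^2$ and $A_0=(\mathcal R_1^2+\mathcal R_2^2+1)|\psi|^2=0$. The last term of $\mathcal C(u)$ equals $-|\psi|^2u$. So both components of \eqref{msm} reduce to \eqref{scalar}. The energy method applies to \eqref{scalar} as well, so by uniqueness smooth solutions of \eqref{msm} keep this form.

If $i\d_\tau a+\Delta a=\Phi a+H$ with $\Phi$ real, then
\begin{align*}
\d_\tau|a|^2={}&-2\nabla\cdot\Im(\bar a\nabla a)+2\Im(\bar aH),\\
\d_\tau\Im(\bar a\d_2a)={}&-2\nabla\cdot\Re(\nabla\bar a\,\d_2a)+\tfrac12\d_2\Delta|a|^2-|a|^2\d_2\Phi\\
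&+\Re(\bar H\d_2a-\bar a\d_2H).
\end{align*}
Integration in $y_1$, with $\Phi=K|a|^2$ and $H=\mathcal E(a)+F$, gives \eqref{laws}.

\end{document}
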